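\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}[equation]{Theorem}
\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\epsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\TCB}{\overline{\operatorname{TC}}}

\begin{document}
\title[Lens spaces and Adams operations]
{Topological complexity of high-torsion lens spaces and Adams operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Topological complexity, lens space, K-theory, Adams operations}
\thanks{2020 {\it Mathematics Subject Classification}: 55M30, 55N15, 55S25.}

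\begin{abstract}
We obstruct biequivariant maps of spheres by combining $ku$-cohomology with
Adams operations, and we construct such maps using stable cohomotopy. For $m$
highly divisible by $p$, we find, up to a logarithmic error, the dimension in
which the topological complexity of high-torsion mod-$p^e$ lens spaces reaches
$4m$. At $p=2$ the lower bound is stronger than the one conjectured by
Gonz\'alez and Z\'arate. We also show that, for almost all $n$ and every
$e\le\alpha(n)$, the topological complexity of $L^{2n+1}(2^e)$ falls short of
$4n$ by an amount of order $\alpha(n)-e$, up to an error $O(\log\log n)$.
\end{abstract}
\maketitle

\section{Main Theorems}\label{sec1}
Farber's (normalized) topological complexity $\TCB(X)$ is the least $k$ such
that $X\times X$ is covered by $k+1$ open sets, on each of which a path joining
the two coordinates can be chosen continuously \cite{Far}. We study it for the
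lens spaces $L^{2n+1}(q)$, where $q=p^e$ and $p$ is a prime.

Let $b(n,e)$ be the least $k$ for which there is a $\Z/q$-biequivariant map
$S^{2n+1}\times S^{2n+1}\to S^{2k+1}$. Then
\begin{equation}\label{TCb}
2b(n,e)\le\TCB(L^{2n+1}(q))\le\max(2b(n,e)+1,\ 2n+2).
\end{equation}
The first inequality is due to Gonz\'alez, as is the second for $p=2$; see
\cite{Gon,GVW}. We recall the proof of the second in Section \ref{consec}.

We write $\nu(-)$ for the $p$-adic valuation and put
$\kappa(n)=\nu\binom{2n}n$. This is the number of carries in the base-$p$
addition $n+n$. For $p=2$ it is $\alpha(n)$, the number of 1's in the binary
expansion. Constants implied by $O(-)$ depend only on $p$. In particular, they
do not depend on $e$.

\begin{thm}\label{sharp}
There is a constant $c$, depending only on $p$, such that the following hold
whenever $\kappa(m)=e+t$ with $t\ge c$.
\begin{enumerate}
\item[a.] If $\min(e,\nu(m))\ge t+c\log t$ and $n\ge m+(p-1)t+c\log t$, then
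$b(n,e)\ge 2m$.
\item[b.] If $\nu(m)\ge7t$ and $n\le m+(p-1)t-c$, then $b(n,e)<2m$.
\end{enumerate}
\end{thm}

By (\ref{TCb}), this locates the point at which topological complexity reaches
$4m$.

\begin{cor}\label{sharpcor}
If $\kappa(m)=e+t$ with $t\ge c$, $e\ge t+c\log t$, and
$\nu(m)\ge\max(7t,t+c\log t)$, then the least $n$ with
$\TCB(L^{2n+1}(p^e))\ge4m$ is
$$m+(p-1)t+O(\log t).$$
\end{cor}

For $p=2$ and $\alpha(m)=e+t$, the case $t=0$ was treated in \cite{Gon} and the
case $t=1$ in \cite{GVW}. Davis \cite{D2} proved that
$$b(m+2^t-1,e)\ge2m-2^t\qquad\text{for }0\le t<e,$$
by reducing to cases in which $2^{t-1}$ divides $m$. Apart from logarithmic
terms, Theorem \ref{sharp}(a) has the same hypotheses as those cases. It
replaces the first $2^t$ by $t$ and removes the second. Gonz\'alez and Z\'arate
conjectured, on the basis of $BP$-calculations, that
$$b(m+t,e)\ge 2m-t-1;$$
see \cite{GZ} and \cite[Section 1]{GVW}. For our values of $m$, Theorem
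\ref{sharp}(a) exceeds what this conjecture implies by $t-O(\log t)$. Thus the
conjectured bound is not optimal when the torsion is high.

Our second result concerns typical dimensions. Call $n$ {\it regular} if the
base-$p$ expansion of $2n$ has no run of more than $3\log\log n$ equal digits.
Summing over the possible positions of such a run shows that the regular
integers have density 1.

\begin{thm}\label{order}
There is a constant $c$, depending only on $p$, such that the following hold
whenever $n$ is large and regular and $\kappa(n)=e+t$ with $t\ge0$.
\begin{enumerate}
\item[a.] If $t\le e-c\log\log n$, then $b(n,e)\ge2n-3pt-O(\log\log n)$.
\item[b.] For every $e$, $b(n,e)\le2n-\frac14(p-1)t+O(\log\log n)$.
\end{enumerate}
\end{thm}

When $p=2$, the values of $e$ excluded in (a) are covered by Davis's
nonimmersion theorem \cite{D1}, and we obtain the following.

\begin{cor}\label{ordercor}
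Let $p=2$. If $n$ is large and regular and $1\le e\le\alpha(n)$, then, up to
errors $O(\log\log n)$,
$$4n-12(\alpha(n)-e)\le\TCB(L^{2n+1}(2^e))\le4n-\tfrac12(\alpha(n)-e).$$
\end{cor}

For $q=2$, upper bounds of this order follow from Milgram's immersions
\cite{Mil}. For $q>2$ we know of no earlier upper bound in which the saving
grows with $t$. For odd $p$, the closest earlier lower bounds are those of
Farber and Grant \cite{FG}, and the recent $BP$-theoretic bound of Minowa
\cite{Min} for $e=1$. The latter allows $2n-b(n,e)$ to be of order
$p^2\kappa(n)$. Theorem \ref{order} shows that for high torsion the true order
is $p(\kappa(n)-e)$. We do not determine the best constants in Theorem
\ref{order}; our bounds match asymptotically only in the situation of Corollary
\ref{sharpcor}.

The lower bounds in \cite{D2} come from the nonvanishing of an Euler class in
$ku$-cohomology. Ours apply when that class vanishes. A biequivariant map
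supplies a specific reason for the vanishing, and this reason must be
compatible with Adams operations. Applying Adams operations to Thom classes is
a classical method, going back to \cite{AT,AW} and, for immersions, to
\cite{Jam}. The new step is to turn the compatibility into a residue identity,
and then to find series which violate the identity.

Section \ref{obssec} describes the obstruction. We use it to prove Theorem
\ref{sharp}(a) in Section \ref{sharpsec}, and Theorem \ref{order}(a) in Section
\ref{gensec}. The maps required for the two parts (b) are constructed in
Section \ref{consec}. Section \ref{exsec} gives a small example which can be
checked by hand.

\section{Description of the obstruction}\label{obssec}
Let $G=\Z/q\times\Z/q\subset T=S^1\times S^1$. Let $L_1,L_2$ be the coordinate
characters, and put $L_3=L_1L_2^{-1}$ and $Z_M=S(ML_1)\times S(ML_2)$. An
{\it $(M,N)$-map} is a $G$-map $Z_M\to S(NL_3)$. Conjugating the second
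variable shows that $b(n,e)<N$ if and only if an $(n+1,N)$-map exists.

Let $R=\Z_p[[x,y]]$, $R_\Q=\Q_p[[x,y]]$, and $\fm=(x,y)$. Put
$$z=x-y,\quad\xi=\log(1+x),\quad\eta=\log(1+y),\quad
E=\xi\partial_\xi+\eta\partial_\eta,$$
and $[j](x)=(1+x)^j-1$. The {\it order} of a series is the lowest total degree
that occurs in it, where $x^{-1}$, $y^{-1}$ and $z^{-1}$ have degree $-1$. For
a Laurent series $F$, let $\Res F$ be the coefficient of $x^{-1}y^{-1}$ in
$F/((1+x)(1+y))$. This is the residue of $F\,d\xi\,d\eta$, so it vanishes on
$\partial_\xi F$ and $\partial_\eta F$. Given $M$ and $N$, let
$$\cF=z^N(xy)^{-M}R,\qquad\cF_\Q=z^N(xy)^{-M}R_\Q.$$
The operator $E$ preserves $\cF_\Q$, since $Ex/x$, $Ey/y$ and $Ez/z$ lie in
$R_\Q$.

\begin{prop}\label{obs}
Suppose that an $(M,N)$-map exists, where $N\ge2$ and $d=2M-N\ge0$. Let $k$ be
the least integer with $p^{k-2}\ge d+2$, and assume $e\ge k$. Then there are
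$\Q_p$-linear maps $A,B,C:\cF_\Q\to\Q_p$ with the following properties. The
maps $A$ and $B$ vanish on series of order $\ge0$ and send $\cF$ into $\Z_p$.
The map $C$ vanishes on series of order $\ge1$ and sends $\cF$ into
$p^{e-k}\Z_p$. For all $F\in\cF_\Q$,
\begin{gather}
A(\xi F)+B(\eta F)=q^{-1}\Res F,\label{eq1}\\
A((E+1)F)=C(\eta F),\qquad B((E+1)F)=-C(\xi F).\label{eq2}
\end{gather}
\end{prop}

\begin{proof}
We use $p$-completed $ku$ and $K$. We have $K^0(BT)=R$, with $x=L_1-1$ and
$y=L_2-1$, and $ku^{2i}(BT)$ is the ideal $\fm^i$ for $i\ge0$. By two Gysin
sequences, in either theory the cohomology of $BG$ is concentrated in even
degrees. It is the quotient of that of $BT$ by the ideal
$J=([q](x),[q](y))$.

Let $U_1$, $U_2$ and $U$ be Thom classes of $ML_1$, $ML_2$ and $NL_3$, with
Euler classes $x^M$, $y^M$ and $z^N$. The boundary of
$\mathbb D=D(ML_1)\times D(ML_2)$ is a union of two halves meeting in $Z_M$. By
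Mayer--Vietoris, in either theory the even Borel cohomology of
$(\mathbb D,Z_M)$ is generated by $U_1$ and $U_2$, subject to the single
relation $y^MU_1=x^MU_2$.

The given map extends over $\mathbb D$, and in $ku$-cohomology it pulls $U$
back to a class $\beta_1U_1+\beta_2U_2$. Lift the $\beta_i$ to $ku^*(BT)$.
Restricting to $ku^{2N}(BG)$ gives an equation in $R$,
\begin{equation}\label{lift}
z^N=x^M\beta_1+y^M\beta_2+[q](x)P_1+[q](y)P_2,\qquad P_1,P_2\in\fm^{N-1}.
\end{equation}

Let $r=1+p^k$ and let $\psi$ be the Adams operation $\psi^r$. It multiplies
each Thom class by the unit of $R$ by which it multiplies the corresponding
Euler class. By naturality there is $\delta\in R$ with
\begin{align*}
(\psi-1)(x^M\beta_1/z^N)-x^My^M\delta/z^N&\in x^Mz^{-N}J,\\
(\psi-1)(y^M\beta_2/z^N)+x^My^M\delta/z^N&\in y^Mz^{-N}J.
\end{align*}
Divide (\ref{lift}) by $z^N$ and apply $\psi-1$. The terms in $\delta$ cancel,
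leaving a relation between $[q](x)$ and $[q](y)$ with coefficients in
$z^{-N}R$. These two elements are coprime in $R$. Hence there is $P_3\in R$
such that, modulo $I=z^{-N}(x^M,y^M)$,
\begin{equation}\label{kos}
\begin{aligned}
\frac{(\psi-1)([q](x)P_1/z^N)}{[q](x)}&\equiv\frac{[q](y)P_3}{z^N},\\
\frac{(\psi-1)([q](y)P_2/z^N)}{[q](y)}&\equiv-\frac{[q](x)P_3}{z^N}.
\end{aligned}
\end{equation}
The left sides have order $\ge-1$. If the leading form of $P_3$ in
$R/(x^M,y^M)$ had degree less than $N-2$, it would be killed by $qx$ and $qy$.
This is impossible, because the elements killed by $qx$ and $qy$ have degree
$2M-2$. So we may take $P_3\in\fm^{N-2}$.

Let $V$ be the image of $z^{-N}\fm^{N-2}$ in $z^{-N}R/I$. It is a free
$\Z_p$-module of finite rank, lying in degrees $-2$ through $d-2$. Put
$u(x)=[q](x)/(q\xi)=\sum_{i\ge0}(q\xi)^i/(i+1)!$. Since $e\ge k$, the series
$q\xi$ is divisible by $p^2$ through degree $d$, so $u$ is integral through
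degree $d$. Define
$$f_1=\frac{u(x)P_1}{z^N}\in V,\quad f_2=\frac{u(y)P_2}{z^N}\in V,\quad
f_3=\frac{q\,u(x)u(y)P_3}{z^N}\in qV.$$
Because $\psi\xi=r\xi$ and $\psi\eta=r\eta$, equations (\ref{lift}) and
(\ref{kos}) give, in $V\otimes\Q$,
$$\xi f_1+\eta f_2=q^{-1},\qquad(r\psi-1)f_1=\eta f_3,\qquad
(r\psi-1)f_2=-\xi f_3.$$

The series $\psi x/x$, $\psi y/y$ and $\psi z/z$ are $1$ modulo
$(p,\fm^{p^k-1})$, so $\psi\equiv1$ mod $p$ on $V$. The space $V\otimes\Q$ has
a basis of elements homogeneous in $\xi,\eta$, so on it
$\log(r\psi)=(\log r)(E+1)$. Put
$$f_4=\frac1{\log r}\sum_{i\ge1}\frac{(1-r^2\psi)^{i-1}}i\,f_3\in p^{e-k}V.$$
Then $(E+1)f_1=\eta f_4$ and $(E+1)f_2=-\xi f_4$.

Now let $A(F)=\Res(f_1F)$, $B(F)=\Res(f_2F)$, and $C(F)=-\Res(f_4F)$. These are
well defined because $\Res(I\cF)=0$. They have the stated vanishing and
integrality properties, and (\ref{eq1}) is immediate. Finally, $\Res$ vanishes
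on the image of $E+2=\partial_\xi\xi+\partial_\eta\eta$. Hence
$\Res(f_i\cdot(E+1)F)=-\Res((E+1)f_i\cdot F)$, which gives (\ref{eq2}).
\end{proof}

\begin{cor}\label{exact}
If $H\in x^2yz\,\cF_\Q$, then $A(\partial_\eta H)-B(\partial_\xi H)=C(H)$.
\end{cor}

\begin{proof}
Write $H=\xi F$ with $F\in xyz\,\cF_\Q$, so that the derivatives of $F$ lie in
$\cF_\Q$. By (\ref{eq1}), $A(\xi\partial_\eta F)=-B(\eta\partial_\eta F)$. The
left side therefore equals $-B((E+1)F)=C(\xi F)$.
\end{proof}

\section{Proof of Theorem \ref{sharp}(a)}\label{sharpsec}
For a Laurent series $F=\sum c_{ij}x^iy^j$, put
$$v(F)=\inf\Bigl(\nu(c_{ij})+\frac{i+j}{p-1}\Bigr).$$
The coefficient of $x^i$ in $\xi/x$ and the coefficient of $\xi^i$ in $x/\xi$
both have valuation $\ge-i/(p-1)$. Hence $v(F)$ may be computed equally well
from the expansion of $F$ in $\xi$ and $\eta$. Let $F_{[j]}$ be the part of
that expansion of total degree $j$. For an integer $a\ge1$ and a real number
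$s\ge0$, define the $\Z_p$-module
$$\Lambda(a,s)=\{F_{[-1]}:\ F\in(xy)^{-a}R,\ v(F)\ge-s\}.$$

\begin{lem}\label{test}
Let $k$ be the least integer with $p^{k-2}\ge2a+2$. Suppose that
$\kappa(m)\ge e$, that $\min(e,\nu(m))\ge s+3k$, and that an $(m+a,2m)$-map
exists. Let
$$W=\sum_{|j|<a}w_j\xi^{j-1}\eta^{-j-1},\qquad w_j=w_{-j},$$
and suppose that $\xi W\in\Lambda(a,s)$. Then $\kappa(m)+\nu(w_0)\ge e$.
\end{lem}

\begin{proof}
Apply Proposition \ref{obs} with $d=2a$. Here $\cF=\Theta\cdot(xy)^{-a}R$,
where $\Theta=z^{2m}(xy)^{-m}$ has degree 0. We have
$$E\Theta=m\,(2Ez/z-Ex/x-Ey/y)\,\Theta.$$
Through degree $d$, the coefficients of $\eta$ and of the series in parentheses
have valuation $\ge-k$. So (\ref{eq2}) gives
\begin{equation}\label{almost}
\nu\bigl(A(\Theta\cdot(E+1)F)\bigr)\ge\min(e,\nu(m))-2k\ge s+k
\end{equation}
for all $F\in(xy)^{-a}R$.

Suppose also that $v(F)\ge-s$, and put $F^*=\sum_{j<-1}F_{[j]}/(j+1)$. Then
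$F-F_{[-1]}-(E+1)F^*$ has order $\ge0$. Since $v(F^*)\ge-s-k$, the terms of
$F^*$ of negative degree in $x,y$ have coefficients of valuation $\ge-s-k$. By
(\ref{almost}), $A(\Theta F_{[-1]})\equiv A(\Theta F)\equiv0$ mod $\Z_p$. Thus
$A$ is integral on $\Theta\Lambda(a,s)$, and similarly so is $B$.

Interchanging $x$ and $y$ preserves $\Lambda(a,s)$ and carries $\xi W$ to
$\eta W$. Hence (\ref{eq1}) shows that $q$ divides
$$\Res(\Theta W)=\sum_{|j|<a}\pm\binom{2m}{m-j}w_j.$$
For $0<j<a$ we have
$$\binom{2m}{m\pm j}\Big/\binom{2m}m=
\frac{m(m-1)\cdots(m-j+1)}{(m+1)\cdots(m+j)},$$
and this has valuation $\nu(m)-\nu(j)\ge s$. Also $\nu(w_j)\ge-s$. So the terms
with $j\ne0$ are divisible by $q$, and therefore so is the term with $j=0$.
\end{proof}

It remains to find such a $W$ for which $w_0$ has a large denominator.

\begin{prop}\label{Wprop}
Let $L\ge4$ and $i\ge2$ be integers. Put $a=(p-1)(L+i-1)+1$, and suppose that
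$p^{i-1}\ge2a$. Then there is a $W$ as in Lemma \ref{test} with
$\xi W\in\Lambda(a,a/(p-1))$ and $\nu(w_0)=3-L$.
\end{prop}

\begin{proof}
We work with series in one variable. Write $f=\sum f_j\xi^j$, put
$\res f=f_{-1}$, and let $f\otimes g=f(x)g(y)$. Abbreviate
$\Lambda=\Lambda(a,a/(p-1))$. Put
$$X=[p](x),\qquad\varpi=\frac{[p^i](x)}X,\qquad
h=\frac1\xi-\frac pX=p\Bigl(\frac1{\log(1+X)}-\frac1X\Bigr).$$
Then $h$ is a power series. We have $v(X)=p/(p-1)$, $v(\varpi)\ge i-1$, and
$v(h)\ge0$.

\smallskip
{\bf Step 1}. We claim that for every integer $\mu\ge1$, the coefficients of
$\varpi(x)h([\mu](x))$ through degree $2a$ have valuation $\ge-2$.

The function $h$ is meromorphic on the open unit disc. Its poles are simple,
and they occur where $1+x$ is a root of unity of $p$-power order $\ge p^2$. The
poles of $h([\mu](x))$ are also simple and lie among these points. Let
$\rho=1/(p^{i-1}(p-1))$. The poles in the closed disc $\nu(x)\ge\rho$
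correspond to roots of unity of order at most $p^i$, and so are zeros of
$\varpi$. Thus $\varpi(x)h([\mu](x))$ is analytic on this disc.

Let $v_\rho$ be the Gauss valuation with $v_\rho(x)=\rho$. Then
$v_\rho(h\circ[\mu])=v_{\rho'}(h)$, where $\rho'=v_\rho([\mu](x))$. If
$\rho'\ge1$, this is at least $v(h)\ge0$. If $\rho'\le1$, it is at least
$-\rho'\ge-1$, because $\xi$ and $X/p$ both have linear term $x$. So the
coefficient of $x^j$ has valuation $\ge-1-\rho j$, and the claim follows.

\smallskip
{\bf Step 2}. Let $\zeta$ be a primitive $p$th root of unity and $\pi=\zeta-1$.
Choose $u\in\Z_p[x]$ with $u(\pi)=\pi^{a-1}/p^{L+i-1}$, which is a unit in
$\Z_p[\zeta]$. Put
$$\eps=x^{1-a}\varpi u.$$
Then $v(\eps)\ge-L$. Since $\varpi(\pi)=p^{i-1}$, we have $p^L\eps(\pi)=1$.
Hence $g_1=(p^L\eps-1)/X$ is a Laurent polynomial over $\Z_p$ with a pole of
order at most $a$, and $v(pg_1)\ge-1/(p-1)$. Now put
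\begin{equation}\label{gdef}
g=\frac{p^L\eps-1}\xi=pg_1+p^L\eps h-h,
\end{equation}
and define $W$ by $\xi W=p^2(\eps\otimes g)_{[-1]}$. Explicitly,
$$w_j=p^{L+2}\eps_j\eps_{-j}\quad(j\ne0),\qquad w_0=p^2\eps_0(p^L\eps_0-1).$$
So $w_j=w_{-j}$, and $w_j=0$ for $|j|\ge a$.

\smallskip
{\bf Step 3}. We show that $\xi W\in\Lambda$, treating separately the three
terms on the right of (\ref{gdef}). The first is covered by Step 2. In the
second, only the terms of degree less than $a$ matter. These are integral by
Step 1, and $v(p^L\eps h)\ge0$.

For the third term, note that for any power series $f'$,
$$(f\otimes f')_{[-1]}=\xi^{-1}P(\eta/\xi),\qquad\text{where }
P(\mu)=\res\bigl(f(x)f'([\mu](x))\bigr).$$
For $f\otimes f'=\eps\otimes h$, the polynomial $P$ has degree less than $a$.
By Step 1, $p^2P$ takes values in $\Z_p$ on the positive integers. It is
therefore a $\Z_p$-combination of the polynomials $\binom{\mu-1}j$ with $j<a$.
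But $\binom{\mu-1}j$ is the polynomial attached to $x^{-j-1}\otimes(1+x)$, and
this series contributes an element of $\Lambda$.

\smallskip
{\bf Step 4}. By (\ref{gdef}),
$$p^L\eps_0-1=\res g=p\res g_1+p^L\res(\eps h).$$
The last term is divisible by $p^2$, by Step 1. Modulo $p$ we have
$g_1\equiv-x^{-p}$, and $\res x^{-p}=\pm1$. So $\nu(p^L\eps_0-1)=1$. It follows
that $\nu(\eps_0)=-L$ and $\nu(w_0)=3-L$.
\end{proof}

The use of integer-valued polynomials in Step 3 parallels their use in the
study of self-maps of $\CP^\infty$ \cite{McG}.

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Take $L=t+4$ and the least admissible $i$ in Proposition \ref{Wprop}. Then
$i=O(\log t)$ and $a=(p-1)t+O(\log t)$. If $c$ is large, the numerical
hypotheses of Lemma \ref{test} hold with $s=a/(p-1)$. Since
$\kappa(m)+\nu(w_0)=e-1$, there is no $(m+a,2m)$-map. Thus $b(m+a-1,e)\ge2m$,
and $b(n,e)$ is nondecreasing in $n$.
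\end{proof}

\section{Proof of Theorem \ref{order}(a)}\label{gensec}
We write $\ell=\log\log n$. Regularity enters through the next lemma.

\begin{lem}\label{digits}
Let $n$ be regular and $p^K\le2n$. If $l$ and $l'$ are within $p^K/2$ of $n$,
then the additions $l+l'$ and $n+n$ have the same carries into all positions
greater than $K+3\ell$. In particular,
$|\nu\binom{l+l'}l-\kappa(n)|\le K+3\ell$.
\end{lem}

\begin{proof}
The digits of $2n$ in positions $K$ through $K+\lfloor3\ell\rfloor$ are not all
equal. So for $i>K+3\ell$, the numbers $2l$, $2l'$, $l+l'$ and $2n$ have the
same integer part after division by $p^i$. The same then holds for $l$, $l'$
and $n$. The carry into position $i$ is
$\lfloor(l+l')/p^i\rfloor-\lfloor l/p^i\rfloor-\lfloor l'/p^i\rfloor$.
\end{proof}

Let $L=t+\lfloor c\ell\rfloor$, where $c$ is to be chosen. By hypothesis
$L\le e\le\kappa(n)\le\log_p2n$. Because of this bound, the constants implied
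below do not depend on $c$. Put $J=\lceil pL/(p-1)\rceil$ and $M=n+1$. Let $r$
be the largest integer with $pr+(p-1)J+2\le M$, and put
$$N=2pr-2p-(p-1)J-1.$$
Then $2M-N=3pL+O(1)$, so it suffices to show that there is no $(M,N)$-map. For
$j\ge0$ let
$$\cF_j=z^{\max(0,\,2pr-2p-(p-1)j)}(xy)^{-pr-(p-1)j}R.$$
These modules increase with $j$, and $\cF_J\subset x^2yz\,\cF$.

\medskip
{\bf Step 1: a homogeneous function.} Fix $\rho$ with
$\frac1{p(p-1)}<\rho<\frac1{p-1}$, and work with Laurent series converging on
the torus $\nu(x)=\nu(y)=\rho$. Put $X=[p](x)$ and $Y=[p](y)$. On this torus
$p\xi=\log(1+X)$ is $x^p$ times a unit congruent to 1, and similarly for
$p\eta$. Hence
$$W=p^{-2}\,\frac{(\xi-\eta)^{2r-2}}{(\xi\eta)^r}
=\frac{(X-Y)^{2r-2}}{(XY)^r}\sum_{i\ge0}U_i(X,Y)$$
is such a series. Here $U_i$ is homogeneous of degree $i$, with coefficients of
valuation $\ge-i/(p-1)$.

We have $X\in x^p+pxR$, $Y\in y^p+pyR$, and $X-Y\in z^p+pzR$. Expand all powers
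of these three elements by the binomial theorem. The terms coming from $U_i$
which use $j$ of the factors $p$ lie in $\cF_j\otimes\Q$. They have order
$\ge pi-2p-(p-1)j$ and coefficients of valuation $\ge j-i/(p-1)$. They can
contribute in degrees $\le-2$ only if $i/(p-1)\le(j+2)/p$. So the part of $W$
of degree $\le-2$ in $x,y$ is a sum $\sum_jW^{(j)}$, where $W^{(j)}$ has order
$\ge-2p-(p-1)j$ and
\begin{equation}\label{tame}
W^{(j)}\in p^{\,(p-1)j/p-O(\log(j+2))}\cF_j.
\end{equation}

\medskip
{\bf Step 2: a primitive.} Let $\vartheta=\xi\,d\eta-\eta\,d\xi$ and
$\omega=W\vartheta$. Since $(E+2)W=0$, the form $\omega$ is closed. Write
$\omega=\sum\omega_i$, with $\omega_i$ homogeneous of degree $i$ in
$x,y,dx,dy$. Let $\iota$ be contraction with $x\partial_x+y\partial_y$.
Cartan's formula gives $i\omega_i=d\iota\omega_i$. In particular,
$\iota\omega_0$ is a constant. It changes sign when $x$ and $y$ are
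interchanged, so it is 0. Thus $\omega_0=W_0(x\,dy-y\,dx)$, with $W_0$
homogeneous of degree $-2$. Put
$$H=\sum_{i<0}\frac{\iota\omega_i}i,\qquad
\widetilde W=\sum_jW^{(j)}-W_0.$$
Then
\begin{equation}\label{prim}
dH=\widetilde W\vartheta\quad\text{in degrees }\le0.
\end{equation}

The series $W_0$ is obtained by dividing the $dy$-coefficient of $\omega_0$ by
$x$. This coefficient comes from $W\xi/(1+y)$, so the division creates no new
pole. Apply these linear constructions to each $W^{(j)}$. They only introduce
denominators from $\xi$, $\eta$ and $1/i$, in degrees $O(j+1)$. We obtain
decompositions $H=\sum H^{(j)}$ and $\widetilde W=\sum\widetilde W^{(j)}$ which
again satisfy (\ref{tame}).

\medskip
{\bf Step 3: two residues.} Let $\beta=(-1)^{r-1}\binom{2r-2}{r-1}$, the
coefficient of $(\xi\eta)^{-1}$ in $p^2W$. On our torus $\xi^i\,d\xi$ is exact
for $i\ne-1$, while $d\xi/\xi$ has residue $p$. The same holds for $\eta$.
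Therefore $\Res W=\beta$. The residue in $y$ of the $dy$-part of $\omega$ is
$\beta/p$, so $\Res W_0=\beta/p$. Consequently
$$\nu(\Res\widetilde W)=\nu(\beta)-1=\kappa(p(r-1))-1=\kappa(n)+O(\ell),$$
by Lemma \ref{digits}.

Let $H'$ and $W'$ be the sums of the $H^{(j)}$ and of the $\widetilde W^{(j)}$
over $j\le J$. If $j\le(\log n)^2$, then $\Res\cF_j$ is generated by
coefficients $\binom{l+l'}l$ with $l$ and $l'$ within $O((\log n)^2)$ of $n$.
These have valuation $\ge\kappa(n)-O(\ell)$. By (\ref{tame}), every $j>J$
therefore satisfies
$$\nu(\Res\widetilde W^{(j)})\ge\kappa(n)+L-O(\ell).$$
(For $j>(\log n)^2$ this follows from (\ref{tame}) alone.) So if $c$ is large,
\begin{equation}\label{resW}
\nu(\Res W')=\kappa(n)+O(\ell).
\end{equation}

\medskip
{\bf Step 4: the contradiction.} Suppose that an $(M,N)$-map exists, and let
$A,B,C$ be as in Proposition \ref{obs}. Here $k=O(\ell)$. By (\ref{prim}), in
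degrees $\le0$ the form $dH'-W'\vartheta$ is the negative of the corresponding
expression in the terms with $j>J$. Its Laurent coefficients in those degrees
thus have valuation $\ge L-O(\ell)$.

The coefficients of $dx$ and $dy$ in this form lie in $\cF_\Q$. By Gauss's
lemma, a homogeneous element of $\cF_\Q$ with integral Laurent coefficients
lies in $\cF$. Hence $\partial_\eta H'-\xi W'$ and $\partial_\xi H'+\eta W'$
lie in $p^{L-O(\ell)}\cF$, modulo series of order $\ge0$. By (\ref{eq1}) and
Corollary \ref{exact},
$$q^{-1}\Res W'\equiv A(\partial_\eta H')-B(\partial_\xi H')=C(H')
\pmod{p^{L-O(\ell)}}.$$
Also $\nu(C(H'))\ge e-O(\ell)\ge L-O(\ell)$. Thus
$$\nu(\Res W')\ge e+L-O(\ell)=\kappa(n)+c\ell-O(\ell).$$
For large $c$ this contradicts (\ref{resW}), which proves Theorem
\ref{order}(a).\qed

\begin{proof}[Proof of the lower bound in Corollary \ref{ordercor}]
Let $t=\alpha(n)-e$. If $t\le e-c\ell$, use Theorem \ref{order}(a) and
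(\ref{TCb}). Otherwise $\alpha(n)\le2t+O(\ell)$. Davis's theorem \cite{D1}, in
the form recorded in \cite{GVW}, says that
$b(m+\alpha(m)-1,1)\ge2m-\alpha(m)$. Take
$m=n-\alpha(n)-\lceil c'\ell\rceil$. For large $c'$, Lemma \ref{digits} gives
$|\alpha(m)-\alpha(n)|\le c'\ell$. Hence
$$b(n,e)\ge b(n,1)\ge2n-3\alpha(n)-O(\ell)\ge2n-6t-O(\ell).\qedhere$$
\end{proof}

\section{Proof of Theorems \ref{sharp}(b) and \ref{order}(b)}\label{consec}
We first justify the second inequality in (\ref{TCb}). Write $L=L^{2n+1}(q)$. A
biequivariant map to $S^{2k+1}$ shows that the covering of $L\times L$
associated to the diagonal subgroup is pulled back from $L^{2k+1}(q)$. Its
$(j+1)$-fold fiberwise join therefore has a section for $j\ge2k+1$. The map
from the $(j+1)$-fold join of $\Omega L$ to that of $\Z/q$ is
$(j+2n)$-connected. So if also $j\ge2n+2$, the section lifts to the fiberwise
join of the path fibration, and $\TCB(L)\le j$.

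For $D\ge1$, let $\bS=\tau_{\le D}S^0_{(p)}$, and let $h:\bS\to H\Z_{(p)}$ be
the Hurewicz map. We use three known results.
\begin{enumerate}
\item[i.] A real vector bundle of rank $r$ over a finite complex of dimension
less than $2r-2$ has a nowhere zero section if and only if its stable
cohomotopy Euler class vanishes \cite[Part II, Section 4]{CJ}.
\item[ii.] The fiber $\tau_{[1,D]}S^0_{(p)}$ of $h$ is annihilated by
$p^\gamma$, for an integer $\gamma=\gamma(D)\le D/(2p-2)+O(1)$ \cite{Mat}.
\item[iii.] The $p$-exponent of the $J$-order of the Hopf bundle over $\CP^j$
is $\max\{i+\nu(i):1\le i\le j/(p-1)\}$, or 0 if there is no such $i$
\cite{AT,AW}.
\end{enumerate}

An $(M,N)$-map is a section of the sphere bundle of $NL_3$ over $Z_M/G$. The
Euler class of this bundle vanishes on the covering $Z_M$, so by a transfer
argument it is $p$-power torsion. If $D\ge4M-2-2N$, it vanishes as soon as its
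image in $\bS$-cohomology does, for reasons of dimension. The range condition
in (i) holds in both of our applications.

By (ii), $p^\gamma$ kills the kernel of $h$ in cohomology, and there is a map
$\sigma:H\Z_{(p)}\to\bS$ with $h\sigma=p^\gamma$. Since $q$ kills the
positive-degree integral cohomology of $BG$,
\begin{equation}\label{kill}
p^{e+\gamma}\,\bS^i(BG)=0\qquad\text{for }i>0.
\end{equation}

By (iii), there is $k\le D/(2p-2)+O(\log(D+1))$ such that $p^k$ times the Hopf
bundle has an $\bS$-Thom class over $\CP^D$. The class extends over
$\CP^\infty$ because $\bS$ is $D$-truncated. Let $\cA=\bS^{2*}(BT)$, a
commutative ring, and let $X_i\in\cA$ be the resulting Euler class of $p^kL_i$.
If $\bar x$ and $\bar y$ are the first Chern classes of $L_1$ and $L_2$, then
$h$ sends $X_1,X_2,X_3$ to the $p^k$th powers of $\bar x$, $\bar y$ and
$\bar x-\bar y$.

\begin{lem}\label{binom}
Let $j$ be the least integer with $p^j\ge(\gamma+1)(D+1)$, and put
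$K=k+j+2\gamma$. If $p^K$ divides $N$, then
$$X_3^{N/p^k}=\sum_{p^k\mid l}\pm\binom NlX_1^{l/p^k}X_2^{(N-l)/p^k}
+\sum_{p^k\nmid l}\pm p^{-\gamma}\binom Nl\sigma(\bar x^l\bar y^{N-l}).$$
The $l$th term vanishes on $Z_M/G$ if $l\ge M$ or $N-l\ge M$.
\end{lem}

\begin{proof}
Consider the subring $\cB=\Z_{(p)}[X_1,X_2]+p^\gamma\cA$. We claim that $h$ is
injective on $\cB$. If $h(P(X_1,X_2)+p^\gamma w)=0$, then the polynomial $P$ is
divisible by $p^\gamma$. So the element is $p^\gamma$ times an element of
$\ker h$, and hence is 0.

Let $\delta=X_3-X_1+X_2$. Then $p$ divides $h(\delta)$, so
$\delta^{\gamma+1}\in p\cA+\ker h$. By the Postnikov filtration,
$(\ker h)^{D+1}=0$. Hence $\delta^{p^j}\in p\cA$, and
$X_3^{p^j}\equiv X_1^{p^j}-X_2^{p^j}$ mod $p\cA$. Raising to the power
$p^\gamma$ shows that $X_3^{p^{j+\gamma}}\in\cB$. So the left side of the
formula is in $\cB$.

The right side is also in $\cB$, because
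$\nu\binom Nl\ge K-\nu(l)>2\gamma$ when $p^k\nmid l$. With the signs of the
binomial theorem, the two sides have the same image under $h$, so they are
equal. The last assertion follows from the naturality of $\sigma$, since
$Z_M/G\to BT$ factors through $\CP^{M-1}\times\CP^{M-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
We take $c$ to be an integer, and put $a=(p-1)t-c+1$, $M=m+a$, $N=2m$ and
$D=4a$. Then $\gamma\le2t+O(1)$ and $K\le6t+O(\log t)$. So $K\le\nu(m)$ if $c$
is large, and Lemma \ref{binom} applies. Only the terms with $|l-m|<a$ can be
nonzero on $Z_M/G$.

If $0<|l-m|<a$, then, as in Lemma \ref{test}, the coefficient of the $l$th term
has valuation at least
$$\kappa(m)+\nu(m)-\log_pa-\gamma\ge e+\gamma.$$
These terms vanish by (\ref{kill}).

The remaining term is $\pm\binom{2m}mX_1^{m/p^k}X_2^{m/p^k}$. The factor
$X_1^{m/p^k}$ comes from $\bS^{2m}(L^{2m+2a-1}(q))$. For reasons of dimension,
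this group injects into the corresponding group for
$\tau_{\le2a}S^0_{(p)}$. It is therefore killed by $p^{e+\gamma(2a)}$. Now
$\gamma(2a)\le a/(p-1)+O(1)\le t$ if $c$ is large, so this term vanishes too.
Hence an $(m+a,2m)$-map exists, and $b(m+a-1,e)<2m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}(b)]
Let $d=\lfloor\frac14(p-1)t-c\ell\rfloor$. Since $b(n,e)\le2n$, we may assume
$d\ge0$. Put $M=n+1$, $N=2n-d$ and $D=2d+2$. Then
$$K+\gamma\le\frac{4d}{p-1}+O(\ell)\le t-\frac{4c\ell}{p-1}+O(\ell).$$
Let $N_1$ be the largest multiple of $p^K$ not exceeding $N$. The Euler class
of $NL_3$ is a multiple of that of $N_1L_3$. So it suffices to show that
$X_3^{N_1/p^k}$ vanishes on $Z_M/G$.

In Lemma \ref{binom} we need only consider $l\le n$ with $l'=N_1-l\le n$. Both
are within $2p^K$ of $n$, and $p^{K+2}\le p^t\le2n$ if $c$ is large. By Lemma
\ref{digits}, the addition $l+l'$ has at least $\kappa(n)-K-O(\ell)$ carries
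into positions greater than $K$. If $p^k\nmid l$, it also has carries into the
positions $k$ through $K$, and these make up for the factor $p^{-\gamma}$. So
every coefficient has valuation at least $\kappa(n)-K-O(\ell)$. For large $c$
this is at least $e+\gamma$, and all terms vanish by (\ref{kill}). Hence
$b(n,e)<2n-d$.
\end{proof}

The upper bound in Corollary \ref{ordercor} now follows from (\ref{TCb}).

\section{An easily-checked case}\label{exsec}
Let $p=2$ and $a=2$. From
$$x^{-1}=\xi^{-1}-\tfrac12+\tfrac1{12}\xi+\cdots,\qquad
y^{-2}=\eta^{-2}-\eta^{-1}+\tfrac5{12}+\cdots,$$
we see that $F=x^{-1}y^{-2}-\frac13x^{-1}$ has
$$F_{[-1]}=\tfrac1{12}\xi^{-1}+\tfrac12\eta^{-1}+\tfrac1{12}\xi\eta^{-2}.$$
Thus Lemma \ref{test} applies with $s=3$, $k=5$, $w_{\pm1}=\frac1{12}$ and
$w_0=\frac12$. It gives
$$b(m+1,e)\ge2m\qquad\text{if }\alpha(m)=e\ge18\text{ and }2^{18}\mid m.$$
For these $m$, the theorems of \cite{GVW} and \cite{D2} give the same bound
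only for $b(m+2,e)$. No attempt has been made to reduce the number 18.

\end{document}
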